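# Online Bootstrap Inference for Stochastic Approximation with Markovian Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article constructs an online bootstrap for averaged stochastic approximation along one dependent trajectory, a setting in which independent multipliers are inconsistent. The method passes autoregressive Gaussian multipliers through the linearized recursion and extrapolates over their persistence. It keeps a fixed number of replicates and needs no time horizon. For nonlinear recursions with step sizes of order $t^{-\beta}$, $\beta\in(1/2,1)$, two-sided intervals have coverage error $O(n^{1-2\beta})$ and one-sided intervals $O(n^{1/2-\beta})$. Both orders are attained in an example. Taking $\beta$ near one gives two-sided error $n^{-1+\epsilon}$, without a non-lattice condition. The best bootstrap guarantees we know of are $n^{-1/10}$ for Markovian data and $n^{-1/2}$ for independent data.

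## 1 INTRODUCTION

### 1.1 Motivation

Stochastic gradient descent and temporal difference (TD) learning often read their data from a single Markov trajectory. Their averaged iterates are asymptotically normal, but the variance involves an unknown Jacobian and all autocovariances of the noise.

For independent data, the online multiplier bootstrap of Fang et al. (2018) avoids estimating these quantities. Its extension to Markovian data (Ramprasad et al., 2023) is inconsistent in general (Liu et al., 2023; Zeng et al., 2026). Known repairs either replace the recursion by a mini-batch version (Liu et al., 2023) or resample blocks of iterates, with error $n^{-1/10}$ for linear recursions (Samsonov et al., 2025). It has remained open whether an online bootstrap for the unmodified recursion can be as accurate as in the independent case.

### 1.2 Contribution

We answer this question positively for scalar contrasts, and for two-sided intervals we go beyond the known rates for independent data. The procedure in Section 4 has:

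1. constant time and memory cost per observation;
2. coverage error $O(n^{1/2-\beta})$ for one-sided and $O(n^{1-2\beta})$ for two-sided intervals, with explicit leading terms (Corollary 5.2);
3. an improved bound for the conditional bootstrap law itself (Theorem 5.3).

The table lists the best error bounds over the admissible step sizes, ignoring logarithms. The earlier bounds are on distances between laws, which control coverage error. The first two are multivariate.

| Result | Data | Recursion | Error |
|---|---|---|---|
| Sheshukova et al. (2025) | independent | nonlinear | $n^{-1/2+\epsilon}$ |
| Butyrin et al. (2026) | independent | linear | $n^{-1/2}$ |
| Samsonov et al. (2025) | Markov | linear | $n^{-1/10}$ |
| Here, one-sided | Markov | nonlinear | $n^{-1/2+\epsilon}$ |
| Here, two-sided | Markov | nonlinear | $n^{-1+\epsilon}$ |

### 1.3 Related Work

**Dependent multipliers.** Serially dependent bootstrap weights go back to Bühlmann (1993) and Shao (2010). Palm and Nagler (2024) made them autoregressive, so that they can be generated online. Our starting point is the idea of Nagler, Brock and Palm (2026): multiply the innovations of an online estimator by such weights, and feed the products through the estimator's own recursion. They treat linear smoothers of a trend, prove first-order validity, and mention online learning only as an outlook.

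**Inference for stochastic approximation.** Other approaches for Markovian data are batch means (Roy and Balasubramanian, 2023) and random scaling (Li et al., 2023, 2026). Intervals can also be formed from several separate runs, which requires splitting the stream (Carter and Kuchibhotla, 2025). A bias of order $n^{1/2-\beta}$ in the normalized average arises from Markov dependence (Cai et al., 2026) and from curvature (Belomestny et al., 2026). The latter paper also proves lower bounds for normal approximation with the limiting variance, and for estimating that variance from the iterates alone. These do not apply here, because we target the finite-sample variance and use Jacobian-vector products.

**Few replicates and extrapolation.** Calibration with a fixed number of replicates is the cheap bootstrap of Lam (2022) and Lam and Wang (2023). The averaging effect of finitely many replicates on coverage appears in Hall (1986). Combining bandwidths to cancel bias is classical (Politis and Romano, 1995), as is doing so on the logarithmic scale (Terrell and Scott, 1980).

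## 2 BACKGROUND

### 2.1 Setup

Let $Z_1,Z_2,\dots$ be observations in a Polish space with stationary marginal $\pi$. We seek the root $\theta^\star\in\mathbb R^d$ of $\bar G(\theta)=\int G(\theta,z)\,\pi(dz)$. From a deterministic $\theta_0$, compute

$$\theta_t=\theta_{t-1}-\gamma_tG(\theta_{t-1},Z_t),\qquad \bar\theta_n=\frac1n\sum_{t=1}^n\theta_t,$$

where $\gamma_t=c_0(t+t_0)^{-\beta}$ with $c_0>0$, $t_0\ge0$ and $\beta\in(1/2,1)$. Write

$$g_t=G(\theta_{t-1},Z_t),\qquad J_t=\nabla G(\theta_{t-1},Z_t),\qquad A=\nabla\bar G(\theta^\star).$$

**Example 2.1 (Linear recursions).** Let $G(\theta,z)=A(z)\theta-b(z)$ with bounded coefficients and $-A$ Hurwitz. This is the model of Samsonov et al. (2025). It includes TD learning with linear features.

**Example 2.2 (Penalized logistic regression).** Let $z=(x,y)$ be bounded, $\lambda>0$, and $G(\theta,z)=x\{(1+e^{-x^\top\theta})^{-1}-y\}+\lambda\theta$.

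### 2.2 The Finite-Sample Variance

Fix $u\in\mathbb R^d$, and put $T_n=\sqrt n\,u^\top(\bar\theta_n-\theta^\star)$ and $\varepsilon_t=G(\theta^\star,Z_t)$. As in Polyak and Juditsky (1992), the leading part of $T_n$ is $n^{-1/2}\sum_{s\le n}y_s$, where

$$y_s=-u^\top Q_s\varepsilon_s,\qquad Q_s=\gamma_s\sum_{t=s}^n\Pi_{s,t},\qquad \Pi_{s,t}=\prod_{i=s+1}^t(I-\gamma_iA).$$

Let $\sigma_n^2$ be the variance of this leading part, and let $a_n=\mathbb ET_n$ be the bias. The variance $\sigma_n^2$ can differ from its limit by order $n^{\beta-1}$. An accurate procedure therefore has to reproduce $\sigma_n^2$ itself.

## 3 PROBLEM FORMULATION

For $\alpha\in(0,1/2)$ we want an interval $\mathcal I_n$ for $u^\top\theta^\star$. Its *coverage error* is

$$\mathbb P(u^\top\theta^\star\in\mathcal I_n)-(1-\alpha),$$

where the probability is over the data and the simulated multipliers. We ask for four properties.

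- **(D) Dependence:** the mixing rate and the initial law are unknown.
- **(O) Online:** updates have constant cost, the recursion is unchanged, and $n$ is not known in advance.
- **(A) Accuracy:** the error is as small as for independent data.
- **(E) Efficiency:** with enough replicates, the length approaches that of the normal interval with known variance.

## 4 METHOD

### 4.1 Idea

**Autoregressive multipliers.** Fix $\chi>0$ and set $\rho_t=\exp(-t^{-\chi})$. For an integer $j\ge1$, define

$$V_t=\rho_t^jV_{t-1}+(1-\rho_t^{2j})^{1/2}\zeta_t,\qquad \delta_t=\delta_{t-1}-\gamma_t(J_t\delta_{t-1}+V_tg_t). \tag{1}$$

Here $\delta_0=0$, and $V_0,\zeta_1,\zeta_2,\dots$ are standard normal, independent of each other and of the data. For $G(\theta,z)=\theta-z$ with constant step size and persistence, (1) is the Gaussian version of the exponential smoothing bootstrap of Nagler et al. (2026).

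The recursion is linear in the multipliers. Given the data, $\sqrt n\,u^\top\bar\delta_n$ is therefore exactly centered normal, where $\bar\delta_n$ is the average of $\delta_1,\dots,\delta_n$. Call its conditional variance $\hat S_j$.

**Extrapolation.** The multipliers shrink the lag-$h$ covariance near time $t$ by about $\exp(-jht^{-\chi})$. This biases $\hat S_j$ by order $n^{-\chi}$, and the bias is a smooth function of $j$. We extrapolate from $j=1,\dots,q$ to $j=0$ using

$$\tau(v)=\prod_{j=1}^qv_j^{c_j/2},\qquad c_j=(-1)^{j-1}\binom qj .$$

**Calibration.** We estimate each $\hat S_j$ from $B$ replicates and include the Monte Carlo error in the critical value. The coverage probability then becomes the expectation of a *smooth* function, which is even for two-sided intervals. Smoothness makes a non-lattice condition unnecessary. Evenness cancels the terms of order $n^{-1/2}$.

### 4.2 Implementation

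> **Algorithm 1.** Input: $\theta_0,u,\chi,q,B$. Initialize $qB$ independent copies $(V^{(j,b)},\delta^{(j,b)})$ of (1), for $j\le q$ and $b\le B$.
>
> For $t=1,2,\dots$:
> 1. Observe $Z_t$ and compute $g_t$.
> 2. Update each copy by (1), together with its running average.
> 3. Update $\theta_t$ and $\bar\theta_t$.
>
> At any time $n$, set $\hat s_j^2=\frac nB\sum_{b}(u^\top\bar\delta_n^{(j,b)})^2$ and $\hat s=\tau(\hat s_1^2,\dots,\hat s_q^2)$.

If some $\hat s_j$ vanishes, define $\hat s$ arbitrarily. Let $W=\tau(C_1/B,\dots,C_q/B)$, where the $C_j$ are independent chi-squared variables with $B$ degrees of freedom. Let $N$ be an independent standard normal variable. Define $\kappa,\kappa'>0$ by

$$\mathbb P(|N|\le\kappa W)=\mathbb P(N\le\kappa'W)=1-\alpha.$$

These constants depend only on $(q,B,\alpha)$, and for $q=1$ they are Student quantiles. We report

$$\mathcal I_n=\big[u^\top\bar\theta_n\pm\kappa\hat s/\sqrt n\big],\qquad \mathcal I_n'=\big[u^\top\bar\theta_n-\kappa'\hat s/\sqrt n,\ \infty\big).$$

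**Runtime and memory.** A step takes one evaluation of $G$ and $qB$ Jacobian-vector products. Memory is $O(qBd)$, and no matrix is formed. For linear recursions, $J_t\delta=G(\theta_{t-1}+\delta,Z_t)-g_t$.

**Hyperparameter choices.** The theory suggests $\chi=\beta/(q+1)$, with $q$ the smallest integer such that $\beta<(q+1)/(q+2)$. For large $B$, the variance of $\log W$ is about $\sum_jc_j^2/(2B)$. High orders $q$ therefore need many replicates to keep the intervals short.

## 5 ASYMPTOTICS

### 5.1 Assumptions

Let $\mathcal F_t=\sigma(Z_1,\dots,Z_t)$, with $\mathcal F_0$ trivial.

- **(S)** There are a stationary law $\mathbb P_\pi$ with marginal $\pi$ and constants $C<\infty$, $\varrho\in(0,1)$ with the following property. For all $t\ge0$ and $k\ge1$, the law of $(Z_{t+k},Z_{t+k+1},\dots)$ given $\mathcal F_t$ is almost surely within $C\varrho^k$ of $\mathbb P_\pi$ in total variation.
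- **(G1)** $G(\cdot,z)$ is three times continuously differentiable. Its derivatives of orders one to three, and $G(\theta^\star,z)$, are uniformly bounded.
- **(G2)** $\bar G(\theta^\star)=0$, and $\langle\theta-\theta^\star,\bar G(\theta)\rangle\ge\mu|\theta-\theta^\star|^2$ for all $\theta$, for some inner product and some $\mu>0$.
- **(G3)** $\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}_\pi(u^\top A^{-1}\varepsilon_0,u^\top A^{-1}\varepsilon_k)>0$.

Condition (S) holds for uniformly ergodic Markov chains with any initial law. Both examples satisfy (G1) and (G2); in Example 2.1 the inner product comes from the Lyapunov equation.

### 5.2 Main Results

We write $\tilde O$ for bounds that hold up to a power of $\log n$.

**Theorem 5.1.** *Assume (S) and (G1)–(G3). Fix $q\ge1$, $B\ge2^{q+2}$ and $0<\chi<\min(\beta,1/q)$. Then $\sigma_n\to\sigma$, $a_n=O(n^{1/2-\beta})$, and*

$$\mathbb P(u^\top\theta^\star\in\mathcal I_n)=\mathbb P(|N+a_n/\sigma_n|\le\kappa W)+\tilde O\big(n^{\chi-\beta}+n^{-q\chi}+n^{(1-3\beta)/2}\big),$$

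$$\mathbb P(u^\top\theta^\star\in\mathcal I_n')=\mathbb P(N+a_n/\sigma_n\le\kappa'W)+\tilde O\big(n^{\chi-1/2}+n^{-q\chi}+n^{(1-3\beta)/2}\big).$$

*Moreover, $\hat s$ converges in distribution to $\sigma W$.*

As $B\to\infty$, we have $W\to1$ in probability and $\kappa\to\Phi^{-1}(1-\alpha/2)$. The last statement therefore gives (E). With suitable tuning, the only leading error is the bias of $\bar\theta_n$ itself.

**Corollary 5.2.** *Suppose in addition that $\beta<(q+1)/(q+2)$ and $\chi=\beta/(q+1)$. The coverage errors of $\mathcal I_n$ and $\mathcal I_n'$ are, respectively,*

$$-\frac{a_n^2}{\sigma^2}\,\mathbb E[\kappa W\Phi'(\kappa W)]+o(n^{1-2\beta})\qquad\text{and}\qquad-\frac{a_n}{\sigma}\,\mathbb E[\Phi'(\kappa'W)]+o(n^{1/2-\beta}).$$

*In particular, they are $O(n^{1-2\beta})$ and $O(n^{1/2-\beta})$.*

Every $\beta\in(1/2,1)$ is covered by some $q$. The two-sided error is $o(n^{-1/2})$ as soon as $\beta>3/4$.

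The next result uses the Kolmogorov distance, as Samsonov et al. (2025) do. Put $\hat F_n(x)=\Phi(x/\tau(\hat S))$, where $\hat S=(\hat S_1,\dots,\hat S_q)$. For $q=1$, this is the conditional distribution function of one replicate.

**Theorem 5.3.** *Assume (S) and (G1)–(G3), and let $\chi=\beta/(2q+1)$. For every $\epsilon>0$,*

$$\mathbb E\sup_x|\hat F_n(x)-\mathbb P(T_n\le x)|=O\big(n^{1/2-\beta+\epsilon}+n^{-q\beta/(2q+1)+\epsilon}\big).$$

As $\beta\uparrow1$, the exponent approaches $1/3$ without extrapolation. It approaches $1/2$ if $q$ grows as well.

**Example 5.4 (Sharpness).** Let $(Z_t)$ be the stationary symmetric chain on $\{-1,1\}$ with $\mathbb EZ_tZ_{t+k}=\lambda^k$, $0<\lambda<1$. Take $G(\theta,z)=(1+z)\theta+z$ and $u=1$. Then

$$a_n\sim\frac{c_0\lambda}{(1-\lambda)(1-\beta)}\,n^{1/2-\beta},$$

so both orders in Corollary 5.2 are exact.

## 6 CONCLUSION

Autoregressive multipliers give a consistent online bootstrap for stochastic approximation with Markovian data. After extrapolation, its coverage error is determined to leading order by the bias of the estimator, and two-sided intervals feel only the square of that bias.

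The results concern scalar contrasts, smooth updates and fixed dimension. The constants are not explicit, and no numerical study is included. Non-smooth recursions such as Q-learning, and chains whose kernel depends on the iterate, are not covered.

## A THEORY AND PROOFS

**Outline.** Section A.2 expands the estimator and the bootstrap variances in functions of a few observations, in the manner of Aguech et al. (2000). Section A.3 bounds the covariance of such functions with smooth functions of the linear term. It uses local expansions of the kind introduced by Stein (1972), Tikhomirov (1980) and Barbour (1986). Section A.4 combines the two.

### A.1 Notation and Elementary Bounds

Constants may depend on the model, the tuning parameters and a moment order $p\ge2$, but not on $n$ or on time indices. We write $X=O_L(x)$ if $\|X\|_p\lesssim x$ for every $p$. Put

$$m=\lceil\log^2n\rceil,\qquad \eta=m/\sqrt n.$$

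Terms bounded by $\varrho^m$ times a power of $n$ are called *negligible* and are dropped.

Let $\Delta_t=\theta_t-\theta^\star$, $A_t=\nabla G(\theta^\star,Z_t)$ and $\tilde A_t=A_t-A$. Let $H_t=\nabla^2G(\theta^\star,Z_t)$, with $\pi$-mean $H$. Define

$$D_t=-\sum_{s\le t}\gamma_s\Pi_{s,t}\varepsilon_s,\qquad w_t=\Delta_t-D_t,\qquad L=n^{-1/2}\sum_{s\le n}(y_s-\mathbb Ey_s).$$

Let $\hat\Pi_{s,t}=(I-\gamma_tJ_t)\cdots(I-\gamma_{s+1}J_{s+1})$. Define $\hat Q_s$ as $Q_s$ with $\hat\Pi$ in place of $\Pi$, and set $\hat y_s=-u^\top\hat Q_sg_s$. Solving (1) gives $\sqrt n\,u^\top\bar\delta_n=n^{-1/2}\sum_s\hat y_sV_s$. Hence

$$\hat S_j=\frac1n\sum_{s,r}K_j(s,r)\hat y_s\hat y_r,\qquad K_x(s,r)=e^{-x\Gamma(s,r)},\qquad\Gamma(s,r)=\sum_{s\wedge r<i\le s\vee r}i^{-\chi}.$$

We write $\|X\|_{\rm loc}$ for the infimum of $\sum_i\|f_i\|_\infty$ over all representations $X=\sum_if_i$ in which each $f_i$ is a function of at most four observations.

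**Sums.** Let $\nu\in(0,1)$, $r\in\mathbb R$, and $E(s,t)=\exp(-c\sum_{s<i\le t}i^{-\nu})$ for $s\le t$. Comparison with integrals gives

$$(t/s)^rE(s,t)\lesssim E(s,t)^{1/2},\qquad\sum_{s\le t}s^rE(s,t)\lesssim t^{r+\nu},\qquad\sum_{t\ge s}t^rE(s,t)\lesssim s^{r+\nu}.\tag{2}$$

We use (2) without further mention. For $\nu=\beta$ we write $e(s,t)$, and let $c>0$ decrease from line to line.

Condition (G2) implies $\langle x,Ax\rangle\ge\mu|x|^2$, so $|\Pi_{s,t}|\lesssim e(s,t)$ and $|Q_s|\lesssim1$. We also have the identities

$$\frac{Q_s}{\gamma_s}=I+\frac{Q_{s+1}}{\gamma_{s+1}}(I-\gamma_{s+1}A),\qquad Q_s=A^{-1}(I-\Pi_{s,n+1})+\sum_{t=s}^n(\gamma_s-\gamma_{t+1})\Pi_{s,t}.$$

They yield

$$|Q_{s+1}-Q_s|\lesssim\gamma_s,\qquad |Q_s-A^{-1}|\lesssim e(s,n)+s^{\beta-1}.\tag{3}$$

By (S), $|\operatorname{Cov}(y_s,y_r)|\lesssim\varrho^{|s-r|}$ and $|\mathbb Ey_s|\lesssim\varrho^s$. Together with (3) and (S), this shows $\sigma_n\to\sigma$.

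**Decoupling.** Consider a bounded number of consecutive groups of observations, separated by gaps of at least $k$. By (S) and induction, their joint law is within $C\varrho^k$ of the product of the group laws. In particular, let $f$ be bounded with $\pi f=0$, and let $X$ be a bounded function of $(Z_s)_{s\in I}$. Then

$$|\mathbb E[Xf(Z_i)]|\lesssim\|X\|_\infty\,\varrho^{\operatorname{dist}(i,\,I\cup\{0\})}.\tag{4}$$

**Lemma A.1.** *Let $f$ be bounded with $\pi f=0$, and let $M_t$ be $\mathcal F_{t-1}$-measurable linear maps. Over any interval of indices,*

$$\Big\|\sum_tM_tf(Z_t)\Big\|_p\lesssim\Big(\sum_t\|M_t\|_p^2\Big)^{1/2}+\sum_t\|M_{t+1}-M_t\|_p.$$

*Proof.* Following Gordin (1969), put $r_t=\sum_{k\ge1}\mathbb E[f(Z_{t+k})\mid\mathcal F_t]$, which is bounded by (S). Then $d_t=f(Z_t)+r_t-r_{t-1}$ are bounded martingale differences. Apply Burkholder's inequality to $\sum M_td_t$ and summation by parts to $\sum M_t(r_{t-1}-r_t)$. ∎

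**Lemma A.2.** *Let $\xi_t$ be a bounded $\pi$-centered function of $Z_t$. Let $X=\sum_{s,t\le n}M_{st}[\xi_s,\xi_t]$, with deterministic bilinear forms satisfying $M_{st}[x,y]=M_{ts}[y,x]$. Suppose that $\sum_t|M_{st}|\le\Lambda\le1$ and $\max_t|M_{st}|\le\lambda_s$. Up to negligible terms,*

$$|\mathbb EX|\lesssim\sum_s\lambda_s,\qquad\operatorname{Var}X\lesssim m^2\Lambda\sum_s\lambda_s,\qquad|\operatorname{Cov}(L,X)|\lesssim\frac{m^2}{\sqrt n}\sum_s\lambda_s.$$

*Proof.* The first bound follows from $|\mathbb E\,\xi_s\otimes\xi_t|\lesssim\varrho^{|s-t|}$.

The covariance of the terms $(s,t)$ and $(s',t')$ is negligible unless the two pairs are within distance $m$. By symmetry, assume $|s-s'|\le m$. By (4), it is also negligible unless $t'$ is within $m$ of $\{0,s,s',t\}$. For fixed $s,s'$, summing over $t'$ and then $t$ gives $O(m\lambda_{s'}\Lambda)$. There are $O(m)$ values of $s$ for each $s'$, which proves the second bound.

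Likewise, for $\operatorname{Cov}(y_r,M_{st}[\xi_s,\xi_t])$ we may assume that $|r-s|\le m$ and that $t$ is within $m$ of $\{0,r,s\}$. This leaves $O(m^2)$ terms for each $s$. ∎

### A.2 Expansions of the Estimator and the Bootstrap

**Lemma A.3.** *We have $D_t=O_L(\gamma_t^{1/2})$, $\Delta_t=O_L(\gamma_t^{1/2})$ and $\hat\Pi_{s,t}=O_L(e(s,t))$.*

*Proof.* The bound on $D_t$ follows from Lemma A.1.

Fix $p$ and a block length $l$, and put $h=l\gamma_t$. Take $t$ so large that $h\le1$. Then $\gamma_{t+i}=\gamma_t(1+O(h))$ for $i\le l$. Constants in the block estimates below do not depend on $l$.

*The iterates.* By (G1),

$$w_t=w_{t-1}-\gamma_t\{G(\theta^\star+w_{t-1},Z_t)-\varepsilon_t\}+O(\gamma_t|D_{t-1}|).$$

Therefore $w_{t+l}=w'+O(h^2|w_t|+\gamma_t\sum_{0\le i<l}|D_{t+i}|)$, where

$$w'=w_t-\gamma_t\sum_{i=1}^l\{G(\theta^\star+w_t,Z_{t+i})-\varepsilon_{t+i}\}.$$

By (S), the sum has conditional mean $l\bar G(\theta^\star+w_t)+O(|w_t|)$ given $\mathcal F_t$. A Taylor expansion of $|\cdot|^p$ and (G2) give

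$$\mathbb E[|w'|^p\mid\mathcal F_t]\le\{1-ph(\mu-C/l-Ch)\}|w_t|^p.$$

For a fixed large $l$ and all large $t$, it follows that

$$\|w_{t+l}\|_p\le(1-\mu h/2)\|w_t\|_p+Ch\gamma_t^{1/2}.$$

The finitely many earlier iterates are bounded, and $\gamma_{t+l}/\gamma_t=1-o(h)$. Induction gives $\|w_t\|_p\lesssim\gamma_t^{1/2}$, and hence the bound on $\Delta_t$.

*The products.* For a unit vector $x$, put

$$x_t=\hat\Pi_{s,t}x,\qquad Y_t=|x_t|^p(1+|\Delta_t|^2)^k,\qquad z=\min(1,|\Delta_t|).$$

Within a block, $x_t$ moves by $O(h|x_t|)$ and $\Delta_t$ moves by $O(h(1+|\Delta_t|))$. Also $J_{t+i}=A_{t+i}+O(z+h)$. If $x_t\ne0$, a Taylor expansion gives

$$\frac{Y_{t+l}}{Y_t}=1-p\gamma_t\sum_{i=1}^l\frac{\langle x_t,J_{t+i}x_t\rangle}{|x_t|^2}-2k\gamma_t\sum_{i=1}^l\frac{\langle\Delta_t,G(\theta_t,Z_{t+i})\rangle}{1+|\Delta_t|^2}+O_{p,k}(h^2).$$

By (S) and (G2), the conditional mean of this ratio is at most

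$$1-h\{p\mu-Cpz+k\mu z^2-C_{p,k}(1/l+h)\},$$

where $C$ does not depend on $k$. Choose $k$ so that $Cpz-k\mu z^2\le p\mu/4$ for all $z$. Then choose $l$, and then $t$, large. We obtain $\mathbb E[Y_{t+l}\mid\mathcal F_t]\le(1-p\mu h/2)Y_t$, which is trivial if $x_t=0$.

Early steps and an incomplete block cost a bounded factor. Finally, $\sup_s\mathbb EY_s<\infty$ by the first part. Applying the result to a basis proves the claim. ∎

**Lemma A.4.** *We have $w_t=O_L(\gamma_t)$ and $w_t-w_{t-1}=O_L(\gamma_t^{3/2})$. Moreover, $\hat y_s=y_s+y_s'+O_L(\gamma_s)$, where, uniformly in $r$,*

$$y_s'=O_L(\gamma_s^{1/2}),\qquad\|y_s'y_r\|_{\rm loc}\lesssim1,\qquad|\mathbb E\,y_s'y_r|\lesssim\gamma_s.$$

*Proof.* The increment bound follows from $w_t-w_{t-1}=-\gamma_t(g_t-\varepsilon_t-AD_{t-1})$. Next,

$$w_t=\Pi_{0,t}\Delta_0-\sum_{s\le t}\gamma_s\Pi_{s,t}\{\tilde A_s\Delta_{s-1}+O(|\Delta_{s-1}|^2)\}.$$

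The maps acting on $\tilde A_s$ have size $O_L(\gamma_s^{3/2}e(s,t))$ and increments $O_L(\gamma_s^2e(s,t))$. Lemma A.1 gives $w_t=O_L(\gamma_t)$. Consequently,

$$g_s=\varepsilon_s+A_sD_{s-1}+O_L(\gamma_s),\qquad J_i-A=\tilde A_i+H_i[D_{i-1},\cdot]+O_L(\gamma_i).\tag{5}$$

Telescoping the products gives

$$\hat\Pi_{s,t}-\Pi_{s,t}=-\sum_{i=s+1}^t\gamma_i\Pi_{i,t}(J_i-A)\hat\Pi_{s,i-1}.\tag{6}$$

Write $J_i-A=\tilde A_i+O_L(\gamma_i^{1/2})$. The maps acting on $\tilde A_i$ have size $O_L(\gamma_ie(s,t))$ and increments $O_L(\gamma_i^2e(s,t))$. Lemma A.1 and the triangle inequality show that (6) is $O_L(\gamma_s^{1/2}e(s,t))$.

Summing (6) over $t$ yields

$$\hat Q_s-Q_s=-\gamma_s\sum_{i>s}Q_i(J_i-A)\hat\Pi_{s,i-1}.$$

Insert (5) and replace $\hat\Pi$ by $\Pi$. This creates three errors, each of which is $O_L(\gamma_s)$:

- The remainder in (5) contributes $\gamma_s\sum_i\gamma_ie(s,i)$.
- The term $H_i[D_{i-1},\cdot](\hat\Pi-\Pi)_{s,i-1}$ contributes $\gamma_s\sum_i(\gamma_i\gamma_s)^{1/2}e(s,i)$.
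- The term $\tilde A_i(\hat\Pi-\Pi)_{s,i-1}$ contributes $\gamma_s\{(\sum_i\gamma_se(s,i)^2)^{1/2}+\sum_i\gamma_ie(s,i)\}$, by Lemma A.1 and (3).

Thus $\hat Q_s=Q_s+Q_s'+O_L(\gamma_s)$, where

$$Q_s'=-\gamma_s\sum_{i>s}Q_i\{\tilde A_i+H_i[D_{i-1},\cdot]\}\Pi_{s,i-1}.$$

Lemma A.1 and the triangle inequality give $Q_s'=O_L(\gamma_s^{1/2})$. The expansion of $\hat y_s$ now holds with

$$y_s'=-u^\top(Q_s'\varepsilon_s+Q_sA_sD_{s-1}).$$

Write out $D$ as a sum. Each term of $y_s'y_r$ is then linear in one centered factor, at an index $i$, and involves at most three further observations. There are three kinds of terms.

| Centered factor | Other indices | Size |
|---|---|---|
| $\tilde A_i$, $i>s$ | $s,r$ | $\gamma_se(s,i)$ |
| $\varepsilon_i$, $i<i'$ | $s,r$ and $i'>s$ | $\gamma_se(s,i')\,\gamma_ie(i,i')$ |
| $\varepsilon_i$, $i<s$ | $s,r$ | $\gamma_ie(i,s)$ |

The sizes sum to $O(1)$, which bounds the local norm. By (4), the sum of the expectations over $i$ is at most a constant times the largest size. This is $O(\gamma_s)$ in the first and third rows. In the second row it is $O(\gamma_se(s,i')\gamma_{i'})$, whose sum over $i'$ is $O(\gamma_s)$. ∎

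**Lemma A.5.** *We have $T_n=a_n+L+(R-\mathbb ER)+(U-\mathbb EU)$, where:*

1. *$R=O_L(n^{1/2-\beta})$ and $\|R\|_{\rm loc}\lesssim\sqrt n$, and both $\operatorname{Var}R$ and $\operatorname{Cov}(L,R)$ are $\tilde O(n^{-\beta})$;*
2. *$U=O_L(mn^{-\beta/2})$, and $\operatorname{Cov}(\varphi(L),U)=\tilde O(n^{(1-3\beta)/2})$ for bounded Lipschitz $\varphi$;*
3. *$a_n=\mathbb ER+\tilde O(n^{-\beta/2})=O(n^{1/2-\beta})$.*

*Proof.* Solving the recursion around $A$ gives

$$\sum_t\Delta_t=\sum_t\Pi_{0,t}\Delta_0-\sum_sQ_s(g_s-A\Delta_{s-1}).$$

The first sum on the right is deterministic and bounded. By (G1) and Lemma A.4,

$$g_s-A\Delta_{s-1}=\varepsilon_s+\tilde A_sD_{s-1}+\tfrac12H[D_{s-1},D_{s-1}]+r_s,$$

$$r_s=\tilde A_sw_{s-1}+\tfrac12(H_s-H)[\Delta_{s-1},\Delta_{s-1}]+O_L(\gamma_s^{3/2}).$$

The decomposition holds with

$$R=-\frac1{\sqrt n}\sum_su^\top Q_s\{\tilde A_sD_{s-1}+\tfrac12H[D_{s-1},D_{s-1}]\},\qquad U=-\frac1{\sqrt n}\sum_su^\top Q_sr_s.$$

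*Part 1.* Lemma A.1 and the triangle inequality give $\|R\|_p\lesssim n^{-1/2}\sum_s\gamma_s\lesssim n^{1/2-\beta}$.

The variable $R$ is a quadratic form in $\xi_t=(\varepsilon_t,\tilde A_t)$, with $|M_{st}|\lesssim n^{-1/2}\gamma_se(s,t)$ for $s\le t$. For the part involving $H$, this follows from

$$\gamma_s\gamma_t\sum_{i>t}e(s,i)e(t,i)\lesssim\gamma_se(s,t).$$

Hence $\|R\|_{\rm loc}\lesssim\sqrt n$. Lemma A.2 applies with $\Lambda\asymp n^{-1/2}$ and $\lambda_s\asymp n^{-1/2}\gamma_s$, and gives the other two bounds.

*Part 2.* Write $U=n^{-1/2}\sum_kU_k$, where $U_k$ collects the indices $s\in[2^k,2^{k+1})$. In $Q_sr_s$, the maps acting on $\tilde A_s$ and $H_s-H$ have size $O_L(\gamma_s)$ and increments $O_L(\gamma_s^{3/2})$. Lemma A.1 gives

$$\|U_k\|_p\lesssim2^{k(1/2-\beta)}+2^{k(1-3\beta/2)}\lesssim2^{k(1-3\beta/2)}.$$

So $\|U\|_p\lesssim m(n^{-1/2}+n^{(1-3\beta)/2})\lesssim mn^{-\beta/2}$.

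Delete from $L$ the terms with index at most $2^{k+1}+m$. This changes $\varphi(L)$ by $O((m2^k/n)^{1/2})$ in $L^2$. By (S), the modified function has negligible covariance with $U_k$. Thus

$$|\operatorname{Cov}(\varphi(L),U)|\lesssim\frac{\sqrt m}{n}\sum_{2^k\le n}2^{3k(1-\beta)/2}\lesssim\sqrt m\,n^{(1-3\beta)/2}.$$

*Part 3.* Since $\sum_s|\mathbb Ey_s|\lesssim1$, we have $a_n=\mathbb ER+\mathbb EU+O(n^{-1/2})$. Now use parts 1 and 2. ∎

**Lemma A.6.** *Put $v(x)=n^{-1}\sum_{s,r}K_x(s,r)\operatorname{Cov}(y_s,y_r)$ and $v=(v(1),\dots,v(q))$. Then:*

1. *$\hat S_j=X_j+O_L(n^{\chi-\beta})$ with $\|X_j\|_{\rm loc}\lesssim n^\chi$;*
2. *$|\mathbb E\hat S_j-v(j)|\lesssim n^{\chi-\beta}$ and $\mathbb E|\hat S-v|^2=\tilde O(n^{\chi-\beta})$;*
3. *$v(j)\to\sigma^2$ and $\tau(v)=\sigma_n+O(n^{-q\chi})$.*

*Proof.* By (2), $\sum_rK_j(s,r)\lesssim s^\chi$. Let

$$S_j=\frac1n\sum_{s,r}K_j(s,r)y_sy_r,\qquad S_j'=\frac1n\sum_{s,r}K_j(s,r)y_s'y_r,\qquad X_j=S_j+2S_j'.$$

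Lemma A.4 gives $\hat y_s\hat y_r=y_sy_r+y_s'y_r+y_sy_r'+O_L(\gamma_s+\gamma_r)$. Since $n^{-1}\sum_ss^\chi\gamma_s\lesssim n^{\chi-\beta}$, part 1 follows. Lemma A.4 also gives $|\mathbb ES_j'|\lesssim n^{\chi-\beta}$, and $\mathbb ES_j=v(j)+O(1/n)$. This proves the bound on the mean.

Lemma A.2 with $\Lambda\asymp n^{\chi-1}$ and $\lambda_s\asymp1/n$ gives $\operatorname{Var}S_j=\tilde O(n^{\chi-1})$. The function $K_j(s,\cdot)$ is unimodal, and $\chi<\beta$. So Lemma A.1 and (3) give $\|\sum_rK_j(s,r)y_r\|_4\lesssim s^{\chi/2}$. Therefore

$$\|S_j'\|_2\lesssim n^{-1}\sum_s\gamma_s^{1/2}s^{\chi/2}\lesssim n^{(\chi-\beta)/2},$$

which completes part 2.

For part 3, note that $v(0)=\sigma_n^2$ and $\Gamma(s,r)\le(r-s)s^{-\chi}$ for $s\le r$. For $1\le k\le q$ and $x\in[0,q]$, the condition $q\chi<1$ gives

$$|v^{(k)}(x)|\lesssim\frac1n\sum_{s\le r}(r-s)^ks^{-k\chi}\varrho^{r-s}\lesssim n^{-k\chi}.$$

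Thus $v(x)\to\sigma^2$ uniformly on $[0,q]$, and the chain rule gives $|(\log v)^{(q)}|\lesssim n^{-q\chi}$. Finally,

$$\log\sigma_n^2-\log\tau(v)^2=\sum_{j=0}^q(-1)^j\binom qj\log v(j).$$

This is a $q$-th finite difference, so it is bounded by $\sup|(\log v)^{(q)}|$. ∎

### A.3 Smooth Test Functions

In the next two lemmas, constants depend on a test function only through the stated bounds.

**Lemma A.7.** *If $\varphi$ and its first three derivatives are bounded, then $|\operatorname{Cov}(L,X)|\lesssim\eta\|X\|_{\rm loc}$ and*

$$|\operatorname{Cov}(\varphi(L),X)-\mathbb E\varphi'(L)\operatorname{Cov}(L,X)|\lesssim\|X\|_{\rm loc}\{\eta^2|\mathbb E\varphi''(L)|+\eta^3\}.$$

*Proof.* By linearity, we may assume that $|X|\le1$, $\mathbb EX=0$, and that $X$ depends on $(Z_i)_{i\in I}$ with $|I|\le4$. For $k=1,2,3$, let $Y_k$ be the part of $L$ with indices within $km$ of $I$, and put $L_k=L-Y_k$. Then $\mathbb EY_k=0$ and $|Y_k|\lesssim\eta$. Repeated Taylor expansion gives

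$$X\varphi(L)=X\varphi(L_1)+XY_1\varphi'(L_2)+X(Y_1Y_2-\tfrac12Y_1^2)\varphi''(L_3)+O(\eta^3).$$

In each term, the function of $L_k$ uses indices at distance at least $m$ from those of the factor in front. By decoupling, the expectations factorize up to negligible errors:

$$\mathbb E[X\varphi(L)]=\mathbb E[XY_1]\,\mathbb E\varphi'(L_2)+O(\eta^2|\mathbb E\varphi''(L_3)|+\eta^3).$$

Decoupling also shows that $\mathbb E[XY_1]$, which is $O(\eta)$, equals $\operatorname{Cov}(L,X)$ up to a negligible error. Furthermore, $\mathbb E\varphi''(L_3)=\mathbb E\varphi''(L)+O(\eta)$, and

$$\mathbb E\varphi'(L)-\mathbb E\varphi'(L_2)=\mathbb E[Y_2\varphi''(L_3)]+O(\eta^2)=O(\eta^2).$$

Substituting these three facts proves the lemma. ∎

**Lemma A.8.** *If the derivatives of $h$ of orders $1$ to $4$ are bounded, then*

$$|\mathbb Eh(L)-\mathbb Eh(\sigma_nN)|\lesssim m^2n^{-1/2}.\tag{7}$$

*If those of orders $1$ to $7$ are bounded, then*

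$$|\mathbb Eh(L)-\mathbb Eh(\sigma_nN)|\lesssim m^2n^{-1/2}|\mathbb Eh'''(\sigma_nN)|+m^4/n.\tag{8}$$

*Proof.* Stein's equation $\sigma_n^2f'(x)-xf(x)=h(x)-\mathbb Eh(\sigma_nN)$ has the solution

$$f(x)=-\int_0^1\mathbb Eh'\big(rx+\sqrt{1-r^2}\,\sigma_nN\big)\,dr.$$

Differentiating gives $\|f^{(k)}\|_\infty\le\|h^{(k+1)}\|_\infty$ and $\mathbb Ef''(\sigma_nN)=-\frac13\mathbb Eh'''(\sigma_nN)$. Apply Lemma A.7 with $\varphi=f$ and $X=L$, for which $\|L\|_{\rm loc}\lesssim\sqrt n$. This yields

$$|\mathbb Eh(L)-\mathbb Eh(\sigma_nN)|=|\sigma_n^2\mathbb Ef'(L)-\mathbb E[Lf(L)]|\lesssim m^2n^{-1/2}|\mathbb Ef''(L)|+m^3/n,$$

which proves (7). Applying (7) to $f''$ on the right-hand side proves (8). ∎

**Lemma A.9.** *Let $\psi(x)=\mathbb P(|x|\le\kappa W)$ or $\psi(x)=\mathbb P(x\le\kappa'W)$, and let $B\ge2^{q+2}$. Then $\psi\in C^7(\mathbb R)$, and $(1+x^2)\psi^{(k)}(x)$ is bounded for $1\le k\le7$.*

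*Proof.* Write $W=W_1W'$ with $W_1=(C_1/B)^{q/2}$, and let $\Psi(y)=\mathbb P(W_1\ge y)$. Then $\Psi=1$ on $(-\infty,0]$. For $y>0$, $\Psi'(y)$ is a constant multiple of

$$y^{B/q-1}\exp(-By^{2/q}/2).$$

Since $B/q\ge8$, both $\Psi(y)$ and $\Psi(|y|)$ are $C^7$, with rapidly decaying derivatives.

Now $\psi(x)$ equals $\mathbb E\Psi(|x|/(\kappa W'))$ or $\mathbb E\Psi(x/(\kappa'W'))$. Because $7|c_j|\le7\cdot2^{q-1}<B$, we have $\mathbb E(W')^r<\infty$ for $|r|\le7$. Differentiating under the expectation gives $|x^i\psi^{(k)}(x)|\lesssim\mathbb E(W')^{i-k}$ for $i\in\{0,2\}$. ∎

### A.4 Proofs of the Main Results

**Proof of Theorem 5.1.** The statements on $\sigma_n$ and $a_n$ were proved in Section A.1 and Lemma A.5. Given the data, and provided all $\hat S_j>0$, the variable $\hat s$ has the law of $\tau(\hat S)W$. Lemma A.6 therefore gives $\hat s\to\sigma W$ in distribution.

Let $\psi$ be the function from Lemma A.9 that corresponds to the interval. The conditional coverage probability is $F(T_n,\hat S)$, where $F(x,S)=\psi(x/\tau(S))$. Put $\omega=n^{1/2-\beta}$ in the two-sided case and $\omega=1$ in the one-sided case.

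*Step 1: linearization.* Define

$$h(x)=F(x+a_n,v),\qquad\varphi_j(x)=\partial_{S_j}F(x+a_n,v)=-\frac{c_j}{2v(j)}\,\psi_1\Big(\frac{x+a_n}{\tau(v)}\Big),$$

where $\psi_1(y)=y\psi'(y)$. Let $X=(R-\mathbb ER)+(U-\mathbb EU)$. We claim that

$$\Big|F(T_n,\hat S)-h(L)-h'(L)X-\sum_j\varphi_j(L)(\hat S_j-v(j))\Big|\lesssim X^2+|\hat S-v|^2.$$

If $|\hat S-v|\le\sigma^2/4$, this is Taylor's formula, since Lemma A.9 bounds the second derivatives of $F$. Otherwise it holds because the conditional coverage, $h$, $h'$ and $\varphi_j$ are all bounded. This second case includes the event that some $\hat S_j$ vanishes. By Lemmas A.5 and A.6, the right-hand side has expectation $\tilde O(n^{\chi-\beta})$.

*Step 2: parity.* In the two-sided case, $\psi'''$ and $\psi_1'$ are odd and Lipschitz. Hence $\mathbb Eh'''(\sigma_nN)$ and $\mathbb E\varphi_j'(\sigma_nN)$ are $O(|a_n|)$. In the one-sided case they are bounded. Since $m^2n^{-1/2}\lesssim\omega$, inequality (7) gives in both cases

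$$|\mathbb Eh'''(\sigma_nN)|+|\mathbb Eh'''(L)|+|\mathbb E\varphi_j'(L)|\lesssim\omega.\tag{9}$$

*Step 3: the three terms.* By (8) and (9),

$$\mathbb Eh(L)=\mathbb Eh(\sigma_nN)+\tilde O(n^{-1/2}\omega).$$

Next, apply Lemma A.7 with $\varphi=h'$ to $R$. With Lemma A.5 and (9),

$$|\mathbb E[h'(L)X]|\lesssim|\operatorname{Cov}(L,R)|+\sqrt n(\eta^2\omega+\eta^3)+|\operatorname{Cov}(h'(L),U)|=\tilde O\big(n^{-1/2}\omega+n^{(1-3\beta)/2}\big).$$

Here we used $n^{-\beta}\le n^{-1/2}\omega$. Finally, apply Lemma A.7 with $\varphi=\varphi_j$ to $X_j$. With Lemma A.6 and (9),

$$|\mathbb E[\varphi_j(L)(\hat S_j-v(j))]|\lesssim n^{\chi-\beta}+n^\chi(\eta\omega+\eta^2)=\tilde O(n^{\chi-1/2}\omega).$$

*Step 4: conclusion.* Since $\psi_1$ is bounded, part 3 of Lemma A.6 gives

$$\mathbb Eh(\sigma_nN)=\mathbb E\psi(N+a_n/\sigma_n)+O(n^{-q\chi}).$$

The total error is $\tilde O(n^{\chi-1/2}\omega+n^{-q\chi}+n^{(1-3\beta)/2})$, as claimed. ∎

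**Proof of Corollary 5.2.** The tuning gives $\chi<1-\beta$ and $q\chi>2\beta-1$. Also $(1-3\beta)/2<1-2\beta$. The two remainders in Theorem 5.1 are therefore $o(n^{1-2\beta})$ and $o(n^{1/2-\beta})$. It remains to insert $x=a_n/\sigma_n$ in the expansions

$$\mathbb E[\Phi(\kappa W-x)-\Phi(-\kappa W-x)]=1-\alpha-x^2\,\mathbb E[\kappa W\Phi'(\kappa W)]+O(x^4),$$

$$\mathbb E\Phi(\kappa'W-x)=1-\alpha-x\,\mathbb E\Phi'(\kappa'W)+O(x^2).\qquad∎$$

**Proof of Theorem 5.3.** We use the following bound of Sunklodas (1984). Take $n$ centered, uniformly bounded variables, not necessarily stationary, whose strong mixing coefficients decay exponentially. If their sum has variance at least $cn$, the standardized sum is within $O(n^{-1/2}\log^2n)$ of $N$ in Kolmogorov distance. By (S) and $\sigma_n\to\sigma$, this applies to $L$.

Lemma A.5 gives $T_n-L=O_L(n^{1/2-\beta})$. By Markov's inequality with large $p$,

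$$\mathbb P(|T_n-L|>n^{1/2-\beta+\epsilon})=O(n^{-1}).$$

Hence $\sup_x|\mathbb P(T_n\le x)-\Phi(x/\sigma_n)|\lesssim n^{1/2-\beta+\epsilon}$.

Distinguishing the same two cases as in Step 1 above, with $\hat F_n$ defined arbitrarily if some $\hat S_j$ vanishes, we get

$$\sup_x|\hat F_n(x)-\Phi(x/\sigma_n)|\lesssim|\hat S-v|+n^{-q\chi}.$$

By Lemma A.6, this has expectation $\tilde O(n^{(\chi-\beta)/2}+n^{-q\chi})$. For $\chi=\beta/(2q+1)$, both exponents equal $-q\beta/(2q+1)$. ∎

**Verification of Example 5.4.** Here $\theta^\star=0$, $A=1$, $H=0$ and $\tilde A_t=\varepsilon_t=Z_t$, and $\sigma^2=(1+\lambda)/(1-\lambda)$. All assumptions hold. As $s\to\infty$,

$$\mathbb E[Z_sD_{s-1}]=-\sum_{i<s}\gamma_i\Pi_{i,s-1}\lambda^{s-i}\sim-\gamma_s\frac{\lambda}{1-\lambda}.$$

By (3), $\mathbb ER\sim\frac{\lambda}{1-\lambda}\,n^{-1/2}\sum_{s\le n}\gamma_s$. Part 3 of Lemma A.5 gives the stated equivalent for $a_n$. ∎
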